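\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem*{theoremA}{\indent\sc Theorem~A}
\newtheorem*{theoremB}{\indent\sc Theorem~B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\L}{\mathbb{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mean}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title{\uppercase{The genus and the ends of nonorientable\\ maximal surfaces in the\\ Lorentz-Minkowski 3-space}}
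\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all possible genera and end multiplicities of complete nonorientable maxfaces in the Lorentz-Minkowski 3-space. There is such a surface of genus $\gamma$ with ends of multiplicities $\mu_1,\dots,\mu_n$ if and only if $\sum(\mu_i+1)$ is at least four and has the parity of $\gamma$. In particular, every even genus occurs with any number $n\ge2$ of ends, all of them embedded.
\end{abstract}

\section*{Introduction}

Spacelike surfaces of zero mean curvature in the Lorentz-Minkowski 3-space $\L^3$ are called maximal. By Calabi's theorem \cite{Ca}, the only complete ones are planes. Their global theory is therefore developed in the class of \emph{maxfaces} of Umehara and Yamada \cite{UY}, where lightlike singularities are allowed and branch points are not. Many complete orientable maxfaces are known; see for instance \cite{KY,CDKM}.

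The nonorientable theory was started by Fujimori and L\'opez \cite{FL}. A complete nonorientable maxface is defined on a closed surface of Euler characteristic $2-\gamma$ with $n\ge1$ points removed. The number $\gamma\ge1$ is its genus. The $i$-th end is a multigraph with $\mu_i\ge1$ sheets, and it is embedded when $\mu_i=1$. We call $(\gamma;\mu_1,\dots,\mu_n)$ the \emph{type} of the surface. The degree of the Gauss map $g$ is
\begin{equation}\label{eq:JM}
\deg g=\gamma-2+\sum_{i=1}^n(\mu_i+1).
\end{equation}
Theorem A of \cite{FL} states that $\deg g$ is even and at least four, and that $\gamma$ is even if all the ends are embedded.

Few types have been realized. The examples of \cite{FL} have types $(1;2k)$, $k\ge2$, and $(2;3)$. Fujimori and Kaneda \cite{FK} obtained $(\gamma;\gamma+1)$ for all $\gamma\ge2$, and Kaneda \cite{Ka} obtained $(1;2,1)$. In none of these examples are all the ends embedded. We solve the realization problem for all types.

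\begin{theoremA}
Let $\gamma,n,\mu_1,\dots,\mu_n$ be positive integers. A complete nonorientable maxface in $\L^3$ of type $(\gamma;\mu_1,\dots,\mu_n)$ exists if and only if
\[
\sum_{i=1}^n(\mu_i+1)\equiv\gamma\pmod 2\qquad\text{and}\qquad\sum_{i=1}^n(\mu_i+1)\ge4 .
\]
\end{theoremA}

Thus, apart from the congruence of Fujimori and L\'opez, the only restriction is that a single end must have multiplicity at least three. For embedded ends we get the following converse of their result.

\begin{theoremB}
\begin{enumerate}
\item[{\rm(i)}] There is a complete nonorientable maxface of genus $\gamma$ with exactly $n$ ends, all embedded, if and only if $\gamma$ is even and $n\ge2$.
\item[{\rm(ii)}] There is a complete nonorientable maxface of genus $\gamma$ which is embedded outside a compact set if and only if $\gamma$ is even.
\end{enumerate}
\end{theoremB}

The case $n=2$ contrasts with Schoen's characterization of the catenoid in $\R^3$ by its two embedded ends \cite{Sc}.

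Section 1 contains the proof of necessity. The two extremal families of types, $(\gamma;1,1)$ and $(\gamma;3)$, are constructed in Sections 2 and 3. All other types are obtained in Section 4 from spheres and projective planes which touch themselves at a point: we modify their ends, and then open any number of small necks near the point of contact. Six initial surfaces suffice, and they are given in Section 5.

Several ingredients come from earlier work. The cyclic covers in Section 2 are those of L\'opez--Mart\'in \cite{LM} and \cite{FK}, with different Weierstrass data. The data in Section 3 extend the Klein bottles of \cite{FL} in the way that Sato \cite{Sa} and Weber--Wolf \cite{WW} extend the Chen--Gackstatter surface. Our estimates for colliding branch points parallel those of Bardhan, Biswas, Fujimori and Kumar \cite[Section 3]{BBFK}, who also open a new end at a regular point. Section 4 is a version, in the spinor representation \cite{KS}, of Traizet's method of opening nodes \cite{Tr}, which was adapted to orientable maxfaces in \cite{CDKM}. Zeros of Hermite polynomials appear as balanced configurations in Traizet--Weber \cite{TW}.

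\section{Preliminaries}

The metric of $\L^3$ is $dx_1^2+dx_2^2-dx_3^2$. We recall the Weierstrass representation from \cite{UY} and \cite[Sections 1 and 2]{FL}. A complete nonorientable maxface of type $(\gamma;\mu_1,\dots,\mu_n)$ is given by a compact Riemann surface $\overline M$ of genus $\gamma-1$, an antiholomorphic involution $I$ without fixed points, and a triple $\Phi=(\phi_1,\phi_2,\phi_3)$ of meromorphic 1-forms such that:
\begin{enumerate}
\item[(W1)] $\phi_1^2+\phi_2^2=\phi_3^2$ and $I^*\Phi=\overline\Phi$. The form $\Phi$ has no zeros, and its poles are $2n$ distinct points $q_i,I(q_i)$, of orders $\mu_i+1$.
\item[(W2)] The Gauss map $g=i\phi_3/(\phi_1-i\phi_2)$ satisfies $|g(q_i)|\ne1$.
\item[(W3)] $\Re\Phi$ is exact off the poles.
\end{enumerate}
The maxface is the map induced by $X=\Re\int\Phi$ on the punctured quotient by $I$, and its singular set is $\{|g|=1\}$. We have
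\[
\Phi=\Big(\frac i2\big(g^{-1}-g\big),\ \frac12\big(g^{-1}+g\big),\ 1\Big)\phi_3 .
\]
The symmetry in (W1) means $g\circ I=1/\bar g$ and $I^*\phi_3=\bar\phi_3$. Condition (W3) means that, for every cycle $\sigma$,
\begin{equation}\label{eq:per}
\int_\sigma g\phi_3+\overline{\int_\sigma\phi_3/g}=0,\qquad \Re\int_\sigma\phi_3=0 .
\end{equation}
Note that $\Re\Phi$ has the same period on $\sigma$ and on $I_*\sigma$.

In a local coordinate one can write $\Phi=(s^2+t^2,\,-i(s^2-t^2),\,2st)\,dz$. Then $|g|=|s/t|$ and
\begin{equation}\label{eq:st}
x_1+ix_2=\int s^2dz+\overline{\int t^2dz},\qquad x_3=2\Re\int st\,dz .
\end{equation}
We also identify $\L^3$ with the real symmetric matrices
$\left(\begin{smallmatrix}x_3+x_1&x_2\\x_2&x_3-x_1\end{smallmatrix}\right)$, on which the quadratic form is $-\det$. Then $\Phi=\psi\psi^Tdz$, where $\psi$ is the column vector $(s+t,-i(s-t))$. Put $\Delta(\psi)=\Im(\psi_1\bar\psi_2)=|s|^2-|t|^2$. We call $a\in\C^2$ \emph{regular} if $\Delta(a)\neq0$, that is, if $\Re a$ and $\Im a$ are linearly independent. For regular $a$,
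\begin{equation}\label{eq:onto}
v\mapsto\Im(av^T+va^T)\quad\text{maps $\C^2$ onto $\L^3$.}
\end{equation}

Divergent integrals will be Hadamard finite parts: at an endpoint where the integrand has an expansion in nonintegral powers of a local parameter, we integrate termwise and discard the boundary terms. This does not depend on the parameter and is compatible with Cauchy's theorem. In particular, on the cyclic covers below, the period along a cycle formed by two lifts of an arc is the difference of the finite parts along the lifts.

\begin{proposition}\label{pr:nec}
The type of a complete nonorientable maxface satisfies both conditions of Theorem {\rm A}.
\end{proposition}

\begin{proof}
The congruence follows from \eqref{eq:JM} and \cite[Theorem A]{FL}. Suppose that $n=1$ and $\mu_1\le2$. The residue of $\Phi$ at $q_1$ is real by (W3), so it equals the residue at $I(q_1)$. Hence both vanish.

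Normalize $g(q_1)=0$. At $q_1$ the form $\phi_3/g$ has a pole of order at most three. So $g\phi_3$ has at most a simple pole, and is holomorphic since it has no residue. Then $\phi_3^2=(g\phi_3)(\phi_3/g)$ shows that $\phi_3$ has at most a simple pole, so it is holomorphic too. Thus $x_3$ is harmonic on $\overline M$, and $\phi_3=0$. Now $\phi_1=\pm i\phi_2$ and $I^*\Phi=\overline\Phi$ give $\Phi=0$, a contradiction.
\end{proof}

\section{Nonorientable maxfaces with two embedded ends}

\begin{theorem}\label{th:two}
For every even $\gamma\ge2$ there is a complete nonorientable maxface of type $(\gamma;1,1)$ which is embedded outside a compact set.
\end{theorem}

In both constructions below, the limit normals are vertical and $\phi_3$ has at most simple poles. Since $x_3$ is not constant, the residues of $\phi_3$ at the two ends are nonzero and opposite. So the ends are graphs on which $x_3\to+\infty$ and $x_3\to-\infty$, respectively, and the last assertion follows.

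\begin{proof}[Proof for $\gamma\ge4$]
For $b>0$, consider
\begin{gather*}
\overline M:\ w^\gamma=z\,\frac{b-z}{1+bz},\qquad I(z,w)=\Big(-\frac1{\bar z},-\frac1{\bar w}\Big),\\
g=w\,\frac{1+iz}{1-iz},\qquad
\phi_3=d\log\frac{z}{(b-z)(1+bz)}=\frac{b(1+z^2)\,dz}{z(b-z)(1+bz)} .
\end{gather*}
The curve has genus $\gamma-1$, and $I$ acts on it because $\gamma$ is even. The zeros of $\phi_3$ lie over $z=\pm i$ and its poles are the four branch points. All are simple, and they are exactly the zeros and poles of $g$, which are simple too. Thus (W1) and (W2) hold with $\mu_1=\mu_2=1$. Also $\Re\phi_3$ is exact.

With $c=(1+ib)/(1-ib)\neq-1$, partial fractions give
\[
g\phi_3=(1+c)\,w\frac{dz}z-\gamma c\,dw,\qquad
\frac{\phi_3}g=(1+\bar c)\frac{dz}{zw}+\gamma\bar c\,d\Big(\frac1w\Big).
\]
These forms have no residues, since a deck transformation fixes their poles and multiplies them by nontrivial roots of unity. The group $H_1(\overline M,\Z)$ is generated by differences of two lifts of one of the arcs $[0,b]$, $[b,\infty]$ and $[-\infty,-1/b]$. The third arc is the image of the first under $I$, and $w/|w|$ is constant on each lift. So \eqref{eq:per} holds provided that
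\[
\int_J\big(|w|+|w|^{-1}\big)\frac{dz}z=0\qquad\text{for }J=[0,b]\text{ and }J=[b,\infty].
\]
The involution $z'=(1+bz)/(z-b)$ reverses $[b,\infty]$, and $|w|^\gamma=z/z'$ there. On this arc, therefore,
$\int|w|^{-1}dz/z=\int|w|^{-1}dz'/z'=-\int|w|\,dz/z$, and the condition always holds.

Let $h(b)$ be the integral over $[0,b]$, and put $\alpha=1/\gamma<1/2$. The substitution $z=bt$ gives
\[
\lim_{b\to0}b^{2\alpha}h(b)=\int_0^1t^{-\alpha-1}(1-t)^{-\alpha}dt=\frac{\Gamma(-\alpha)\Gamma(1-\alpha)}{\Gamma(1-2\alpha)}<0 .
\]
For large $b$, the interval $[1/b,b]$ contributes at least $4\log b$ to $h(b)$. The contribution of $[0,1/b]$ stays bounded, because $|w|^\gamma=t(1-t/b^2)/(1+t)$ for $z=t/b$. Hence the continuous function $h$ has a zero.
\end{proof}

\begin{proof}[Proof for $\gamma=2$]
We use Jacobi's notation $K,K',E,\sn,\dn$ for a modulus $k\in(0,1)$. Jacobi's zeta function $Z$ is odd and $2K$-periodic, with $Z'=\dn^2-E/K$. Let
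\[
\overline M=\C/(2K\Z+2iK'\Z),\qquad I(z)=\bar z+K,
\]
and let $\wp,\zeta$ be the Weierstrass functions of this lattice. Write $\mean{\cdot}$ for the mean over the circle $\Im z=K'/2$. We have
\[
e_1:=\wp(K)=\frac{2-k^2}3,\qquad \wp(x+iK')=e_1-\dn^2x,\qquad \mean\wp=e_1-\frac EK .
\]
The odd function $Y(z)=\zeta(z)+\mean\wp z$ is $2K$-periodic, and $Y(x+iK')-Z(x)$ is an imaginary constant. For $d=x+iK'$ with $x$ real, define $\Phi$ by \eqref{eq:st} with
\[
s(z)=Y(z)-Y(z+d)+Y(d),\qquad t(z)=s(z+K).
\]
The elliptic function $s$ has simple poles at $0$ and $-d$. It is real on the circles $\Im z=0$ and $\Im z=K'$. It has one pole on each circle, hence one of its two zeros on each. So $s$ and $t$ have no common zero or pole, and (W1), (W2) hold with $\mu_1=\mu_2=1$. The residues of $st$ are real. The classical identity
\begin{equation}\label{eq:FS}
\big(Y(z)-Y(z+a)+Y(a)\big)^2=\wp(z)+\wp(z+a)+\wp(a)
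\end{equation}
shows that $s^2$ and $t^2$ have no residues. Since $I$ reverses the vertical cycle, (W3) reduces to $\mean{s^2}=0$ and $\Re\mean{st}=0$.

By \eqref{eq:FS}, the first equation is
\[
k^2\sn^2x=2E/K-(1-k^2).
\]
The right side is positive, since $E/K>1-k^2$. Define $k_0$ by $K=2E$. For $k\in[k_0,1)$ the equation has a continuous solution $x(k)\in(0,K]$, with $x(k_0)=K$.

For $a,a'\in\{0,d,K,K+d\}$ put $F_{a,a'}=Y(z+a)-Y(z+a')$. These functions have mean zero. Hence \eqref{eq:FS} gives $\mean{F_{a,a'}^2}=2\mean\wp+\wp(a'-a)-Y(a'-a)^2$ for $a\neq a'$. From
\[
2F_{0,d}F_{K,K+d}=F_{0,K+d}^2+F_{d,K}^2-F_{0,K}^2-F_{d,K+d}^2
\]
we get $\mean{st}=Y(d)^2-Y(K+d)^2+\wp(K+d)-e_1$. Therefore
\[
\Re\mean{st}=Z(x)^2-Z(x+K)^2-\dn^2(x+K).
\]
At $k=k_0$ this equals $-1$. As $k\to1$ we have $K\to\infty$ and $Kx^2\to2$, while $\dn=O(e^{-K})$ on $[K,K+x]$. Thus $Z(x)/x\to1$, $Z(x+K)/x\to0$ and $\dn(x+K)/x\to0$. So $\Re\mean{st}>0$ for $k$ near $1$, and it vanishes for some $k$.
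\end{proof}

\section{Nonorientable maxfaces with one end of multiplicity three}

\begin{theorem}\label{th:three}
For every even $\gamma\ge2$ there is a complete nonorientable maxface of type $(\gamma;3)$.
\end{theorem}

The case $\gamma=2$ is \cite[Theorem 4.1]{FL}. So let $p=\gamma-1\ge3$ and $N=p-1$. For $1<a_1<\dots<a_p$ and $\varepsilon_j=(-1)^{j-1}$, put
\[
R(z)=\prod_{j=1}^p(z-a_j)^{\varepsilon_j},\qquad S(z)=\prod_{j=1}^p(1+a_jz)^{\varepsilon_j},\qquad m=\sum_{j=1}^p\varepsilon_ja_j ,
\]
and consider
\[
\overline M:\ w^2=-\frac{zR(z)}{S(z)},\quad I(z,w)=\Big(-\frac1{\bar z},-\frac1{\bar w}\Big),\quad
g=w\,\frac{z+1}{z-1},\quad \phi_3=i\,d\Big(z+\frac1z\Big).
\]
The curve has genus $p$. The form $\phi_3$ has triple poles over $0$ and $\infty$, and simple zeros over $\pm1$, $a_j$ and $-1/a_j$. These points are the zeros and poles of $g$, all simple. Hence (W1) and (W2) hold with $n=1$, $\mu_1=3$.

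The zeros and poles of $R$ interlace, and $S(x)=-xR(-1/x)$. So
\[
\frac1R=\sum_{j\text{ odd}}\frac{\sigma_j}{x-a_j},\quad \frac1S=\sum_{j\text{ odd}}\frac{\sigma_j}{1+a_jx},\qquad
\sigma_j>0,\quad\sum\sigma_j=1,\quad\sum\sigma_ja_j=m .
\]
Differentiation and Jensen's inequality give
\begin{equation}\label{eq:RS}
R'\ge1;\qquad 1+a_1x\le S\le1+mx\quad\text{and}\quad0<S'\le S/x\quad\text{for }x>0 .
\end{equation}
The function $R/((x-a_1)(x-a_p))$ has an expansion of the same kind as $1/R$. This gives the following fact, in which the $a_j$ may be arbitrary increasing real numbers; the lower bounds follow from the Cauchy--Schwarz inequality.
\begin{enumerate}
\item[$(*)$] If the $a_j$ vary in a fixed bounded interval, then $|R|^{\pm1/2}$ are bounded in $L^{3/2}$ of that interval. Their integrals over subintervals of length bounded below lie between two positive constants.
\end{enumerate}

Put $J_0=[0,a_1]$, $J_j=[a_j,a_{j+1}]$ for $1\le j\le N$, $J_p=[a_p,\infty]$, and
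\[
A_j=\int_{J_j}|w|\frac{(x+1)^2}{x^2}dx,\qquad B_j=\int_{J_j}\frac{(x-1)^2}{|w|\,x^2}dx,\qquad
\mathcal B=\sum_{j\text{ even}}B_j .
\]
These quantities are continuous for $1\le a_1<\dots<a_p$.

\begin{lemma}\label{lm:red}
If $\mathcal B=0$ and $A_j=B_j$ for $1\le j\le N$, then {\rm(W3)} holds.
\end{lemma}

\begin{proof}
The form $\phi_3$ is exact. The forms $g\phi_3$ and $\phi_3/g$ are odd in $w$ and have poles only at branch points, so they have no residues. The cycles over $J_0,\dots,J_p$ and their images under $I$ generate $H_1(\overline M,\Z)$. On the cycle over $J_j$, \eqref{eq:per} reads $A_j=B_j$.

Take the branch of $w$ in the upper half-plane which is positive on $J_0$. For even $j$ it equals $|w|$ on $J_j$ and on $I(J_j)$. For odd $j$ it equals $-i|w|$ on $J_j$ and $i|w|$ on $I(J_j)$. The integral of $|w|(x+1)^2x^{-2}$ over $I(J_j)$ is $B_j$. So Cauchy's theorem for $w(z+1)^2z^{-2}dz$ gives
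\[
\sum_{j\text{ even}}(A_j+B_j)=0,\qquad\sum_{j\text{ odd}}(A_j-B_j)=0 .
\]
Together with the hypotheses, these imply $A_0=B_0$ and $A_p=B_p$.
\end{proof}

\begin{lemma}\label{lm:B}
There is $m_0\in(1,2)$ such that, whenever $1\le a_1<\dots<a_p\le2+8N$, we have $\mathcal B>0$ if $m=m_0$, and $\mathcal B<0$ if $m=2$.
\end{lemma}

\begin{proof}
Let $d\nu=\pi^{-1}|xR(x)|^{-1/2}dx$ on $J_0\cup J_2\cup\dots\cup J_N$. By contour integration, $\int x^kd\nu$ is the coefficient of $x^{-1}$ in the expansion
\[
x^k(xR)^{-1/2}=x^{k-1}\big(1+\tfrac m{2x}+\cdots\big)
\]
at infinity. For $k=-2,-1,0,1$ it equals $0,0,1,m/2$. Write $S^{1/2}=1+mx/2-x^2\kappa(x)$; then $\kappa>0$ by \eqref{eq:RS}. We obtain
\[
\frac{\mathcal B}\pi=\int\frac{(1-x)^2S^{1/2}}{x^2}\,d\nu=\Big(1-\frac m2\Big)^2-\int(1-x)^2\kappa\,d\nu .
\]
This is negative for $m=2$.

Now $m=a_1+|J_2|+|J_4|+\dots+|J_N|$. So, as $m\to1$, we have $a_1\to1$ and the other factors of $R$ and $S$ cancel in pairs. Uniformly in the $a_j$, then, $S\to1+x$ in $C^2[0,2+8N]$ and $R\to x-1$ near infinity. It follows that $\limsup\max\kappa\le1/8$ and $\int(1-x)^2d\nu\to3/8$. Hence $\liminf\mathcal B/\pi\ge1/4-3/64>0$.
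\end{proof}

For $1\le j\le N$ we have
\[
A_j-B_j=\int_{J_j}(|R|-\rho)\,|R|^{-1/2}u\,dx,\qquad
u=\frac{(x+1)^2}{x^{3/2}S^{1/2}},\quad\rho=\Big(\frac{x-1}{x+1}\Big)^2\frac Sx .
\]
If $a_1\ge1$, $m\le2$ and $x\ge1$, then \eqref{eq:RS} gives
\begin{equation}\label{eq:rho}
u\ge1/\sqrt2,\qquad u\rho\le\sqrt3,\qquad|(\log u)'|\le3,\qquad|\rho'|\le3/4 .
\end{equation}
For the last bound, note that in
$\rho'=\frac{4(x-1)}{(x+1)^3}\frac Sx+\big(\frac{x-1}{x+1}\big)^2\big(\frac Sx\big)'$
the first term lies in $[0,4/9]$ and the second in $[-(1+2x)/(1+x)^2,0]$.

Let $f_j$ be the mean of $|R|-\rho$ over $J_j$ with respect to $|R|^{-1/2}u\,dx$. We need $f_1=\dots=f_N=0$. Put $f_0=f_1$, $f_{N+1}=f_N$ and
\[
V_j=(-1)^j(f_{j+1}-f_{j-1}),\qquad L=a_p-a_1,\qquad\lambda_j=|J_j|/L\qquad(1\le j\le N).
\]
Then $\sum V_j=0$, and $V=0$ if and only if all the $f_j$ are equal.

\begin{lemma}\label{lm:V}
There is $\eta\in(0,1/N)$ with the following property. If $a_1\ge1$, $m\le2$, $L\le8N$ and $\min\lambda_j\le\eta$, then $\lambda_j<1/N$ and $V_j>0$ for some $j$.
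\end{lemma}

\begin{proof}
Map $[a_1,a_p]$ affinely onto $[0,1]$ and divide $R$ and $\rho$ by $L$. Add a constant to $\rho$ and multiply $u$ by a constant so that $\rho(0)=0$ and $u(0)=1$. The signs of the $V_j$ do not change. We shall use only that $\rho$ is $3/4$-Lipschitz and $\log u$ is $24N$-Lipschitz. This setting is invariant under $x\mapsto1-x$, which interchanges $V_j$ and $V_{N+1-j}$.

If the lemma fails, there is a sequence along which the $a_j$, $\rho$ and $u$ converge, some intervals $J_j$ collapse, and $V_j\le0$ for every collapsing $J_j$. The functions $R$ tend to a function $R_\infty$ of the same kind, so $R_\infty'\ge1$. Put $\varphi=|R_\infty|-\lim\rho$. If $J_j$ does not collapse, then on its limit $\varphi$ is strictly increasing for odd $j$ and strictly decreasing for even $j$. By $(*)$, $f_j$ then tends to a mean of $\varphi$ over that interval, with a positive weight.

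Let $J_{i+1},\dots,J_{k-1}$ be a maximal run of collapsing intervals, with limit point $x_*$. By symmetry we may assume $k\le N$, while $i=0$ is allowed. Write $R=R_cR_e$, where $R_c$ consists of the factors with $i<j\le k$. Then $|R_e|$ tends to a constant $c>0$ on the run. For $i<l<k$,
\begin{equation}\label{eq:fl}
f_l=(c+o(1))\,\vartheta_l-\lim\rho(x_*)+o(1),\qquad
\vartheta_l=\int_{J_l}|R_c|^{1/2}\Big/\int_{J_l}|R_c|^{-1/2}.
\end{equation}

\emph{Case} 1: $k-i$ is even and $i\ge1$. Here $\varphi$ is strictly monotone across $x_*$. So $V_{i+1}+V_{i+3}+\dots+V_{k-1}=(-1)^{k-1}(f_k-f_i)$ has a positive limit, a contradiction.

\emph{Case} 2: $k$ is even and $i=0$. Here $c=|R_\infty(x_*)|$. The inequalities $V_j\le0$, $j<k$, read
\[
f_{k-1}\le\dots\le f_3\le f_1\le f_2\le f_4\le\dots\le f_k .
\]
Let $U=J_1\cup J_3\cup\dots\cup J_{k-1}$, the set where $R_c$ is negative. The residues of $R_c^{\pm1/2}$ at infinity give $\int_U|R_c|^{1/2}=\int_U|R_c|^{-1/2}=\pi|U|/2$. So $\vartheta_l\ge1$ for some $l<k$, and \eqref{eq:fl} yields $\lim f_k\ge\varphi(x_*)$. This is impossible, since $\varphi$ decreases on the limit of $J_k$.

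\emph{Case} 3: $k-i$ is odd. Then $x_*$ is a zero of $R_\infty$ for odd $k$ and a pole for even $k$. Passing to a subsequence, let $J_l$ be a longest interval of the run. Rescale it to unit length and apply $(*)$ to $R_c$ or $1/R_c$. We find that $\vartheta_l\to0$ for odd $k$ and $\vartheta_l\to\infty$ for even $k$. Thus $f_l\to\varphi(x_*)$ or $f_l\to\infty$, respectively. In both cases, eventually,
\[
(-1)^{k-1}(f_k-f_l)>0,\qquad\text{and}\qquad(-1)^{k-1}(f_i-f_l)>0\ \text{ if }i\ge1 .
\]
If $k-l$ is even, the first expression is $V_{l+1}+V_{l+3}+\dots+V_{k-1}\le0$. If $l-i$ is even and $i\ge1$, the second is $V_{i+1}+V_{i+3}+\dots+V_{l-1}\le0$. If $i=0$ and $l$ is even, then $k$ is odd and the inequalities $V_j\le0$ give $f_k\le f_1\le f_l$. Each alternative is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:three}]
Let $\Sigma_\eta=\{\lambda\in\R^N;\ \sum\lambda_j=1,\ \lambda_j\ge\eta\}$, with barycenter $\lambda^0$, and put $\lambda_{\rm ev}=\lambda_2+\lambda_4+\dots+\lambda_N$. To $(\lambda,\theta,m)\in\Sigma_\eta\times(0,1]\times[m_0,2]$ we associate
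\[
L=\theta\min\{8N,(m-1)/\lambda_{\rm ev}\},\qquad a_1=m-L\lambda_{\rm ev},\qquad a_{j+1}=a_j+L\lambda_j .
\]
Then $\sum\varepsilon_ja_j=m$ and $a_1-1\ge(1-\theta)(m-1)$. Let $G=\max f_j$.

We claim that $G>0$ for $\theta=1$. In that case $a_1=1$ or $L=8N$. If $a_1=1$, then $|R|-\rho$ increases from $0$ on $J_1$, so $f_1>0$. If $L=8N$, some $J_j$ has length $\ell\ge8$. On it, $|R|$ is at least the distance to the endpoint where $R$ vanishes. By \eqref{eq:rho},
\[
A_j-B_j\ge\tfrac{\sqrt2}3\,\ell^{3/2}-2\sqrt3\,\ell^{1/2}>0 .
\]
As $\theta\to0$, the means of $|R|$ are $O(L)$ by $(*)$ after rescaling, whereas $\rho\ge(a_1-1)^2/(a_1+1)^2$ stays away from zero. So there is $\theta_0\in(0,1)$ such that $G<0$ for $\theta=\theta_0$.

On $\Sigma_\eta\times[\theta_0,1]\times[m_0,2]$ consider the map
\[
(\lambda,\theta,m)\mapsto(\lambda+V,\ \theta-G,\ m+\mathcal B).
\]
Follow it by the radial retraction onto $\Sigma_\eta$ from $\lambda^0$ and the nearest point retractions onto the two intervals. Brouwer's theorem gives a fixed point. By the signs of $G$ and Lemma \ref{lm:B}, this point satisfies $G=\mathcal B=0$ and $\theta<1$, so $a_1>1$. Moreover $V=c(\lambda-\lambda^0)$ with $c\ge0$, and $c=0$ unless $\lambda\in\partial\Sigma_\eta$. Lemma \ref{lm:V} excludes $\lambda\in\partial\Sigma_\eta$. Hence $V=0$, all the $f_j$ equal $G=0$, and Lemma \ref{lm:red} applies.
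\end{proof}

\section{Adding ends and handles}

Fix $\mu=(\mu_1,\dots,\mu_n)$, put $m_i=\mu_i+1$, and let $\gamma_0\in\{0,1\}$ have the parity of $\sum m_i$. If $\gamma_0=1$, let $C=\overline\C$ with $I(z)=-1/\bar z$. If $\gamma_0=0$, let $C$ consist of two Riemann spheres interchanged by $I$; we then write data on one of them only. Thus $C/I$ is a projective plane or a sphere.

Let $\mathcal D$ be the set of forms $\Phi$ on $C$ satisfying (W1). In a coordinate with all $q_i$ finite, they are the forms $\Phi=ff^T\omega$, where
\begin{align*}
\omega&=\frac{dz}{\prod(z-q_i)^{m_i}},& d&=\tfrac12\sum m_i-1&&(\gamma_0=0),\\
\omega&=\frac{i\,dz}{\prod\big((z-q_i)(1+\bar q_iz)\big)^{m_i}},& d&=\sum m_i-1&&(\gamma_0=1).
\end{align*}
Here $f$ is a $\C^2$-valued polynomial of degree $d$ without zeros. For $\gamma_0=1$ it must equal its \emph{mirror image} $\pm z^d\overline{f(-1/\bar z)}$, for one choice of sign. The parameters $(q_i,f)$ make $\mathcal D$ a real manifold. Condition (W3) is the vanishing of
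\[
P:\mathcal D\to(\L^3)^{n-1+\gamma_0},\qquad P(\Phi)=\big(\Im\Res_{q_i}\Phi\big)_{i\le n-1+\gamma_0}.
\]

\begin{definition}
A form $\Phi_0\in P^{-1}(0)$ is a \emph{seed of type $\mu$} if there are a vector $\eta\in T_{\Phi_0}\mathcal D$ and points $p_1$, $p_2\notin\{p_1,I(p_1)\}$ in one component of $C$, neither of them a pole, with the following properties. Here $\Gamma(\Phi)=\Re\int_{p_2}^{p_1}\Phi$, along a fixed path.
\begin{enumerate}
\item[(S1)] $dP$ is onto at $\Phi_0$, and $dP(\eta)=0$.
\item[(S2)] $\Gamma(\Phi_0)=0$, $g(p_1)=g(p_2)$ and $|g(p_1)|\ne1$. The two sheets have different second fundamental forms at their point of contact.
\item[(S3)] $d\Gamma(\eta)$ is transverse to the common tangent plane.
\item[(S4)] For each $i$, either $\Delta(f(q_i))\ne0$, or $\mu_i\ge2$ and the derivative of $\Delta(f(q_i))$ along $\eta$ is not zero.
\end{enumerate}
\end{definition}

After an isometry, the two sheets are graphs $x_3=\Re(\kappa_jW^2)+O(|W|^3)$, $j=1,2$, over the plane of $W=x_1+ix_2$. Conditions (S2) and (S3) then say that
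\begin{equation}\label{eq:kappa}
\kappa_1\ne\kappa_2,\qquad d\Gamma_3(\eta)\ne0 .
\end{equation}

\subsection{Modifying the ends}

\begin{lemma}\label{lm:ends}
If there is a seed of type $\mu$, then there are seeds of the types obtained from $\mu$ by
{\rm(a)} increasing an entry by $2$,
{\rm(b)} adjoining an entry $1$, or
{\rm(c)} replacing an entry $1$ by two entries $2,2$.
\end{lemma}

\begin{proof}
In (a) and (c), let $q$ be the pole in question and $m$ its order. In (b), let $q$ be a nonsingular point different from the poles, the $p_j$ and the $I(p_j)$, and let $m=0$. For $\Phi$ near $\Phi_0$, use a coordinate depending smoothly on $\Phi$ in which $q=0$. Write $\omega=(c^2+O(z))z^{-m}dz$ and $a=cf(0)$. The vector $a$ is regular in cases (b) and (c). In the three cases put, respectively,
\[
(k,\Pi)=(1,\zeta^{m+2}),\qquad(1,\zeta^2),\qquad(2,(\zeta^2-1)^3).
\]
For small real $\tau$, replace the factor $z^m$ in the denominator of $\omega$ by $\tau^{m+2k}\Pi(z/\tau)$, and replace $f$ by
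\[
z^kf(z)+c^{-1}\tau^kv(z/\tau),
\]
where $v$ is a $\C^2$-valued polynomial of degree less than $k$. If $\gamma_0=1$, also insert the factors $1+\bar q_iz$ of the new poles and add the mirror image of the last term. Away from $q$ and $I(q)$, the new form $\tilde\Phi$ is smooth in $(\Phi,v,\tau)$ and equals $\Phi$ for $\tau=0$. In the coordinate $\zeta=z/\tau$, the form $\tau^{m-1}\tilde\Phi$ extends smoothly to $\tau=0$, with value
\[
FF^T\,d\zeta/\Pi(\zeta),\qquad F=a\zeta^k+v(\zeta).
\]
In cases (b) and (c) there is one new period. Let $Q$ be the imaginary part of the residue of $\tau^{m-1}\tilde\Phi$ at $\zeta=0$ or $\zeta=1$, respectively.

We choose the initial value of $v$ as follows. In (a), take $v$ regular and not parallel to $a$. In (b), take $v=\bar a$; at $\tau=0$ we have $Q=\Im(av^T+va^T)$. In (c), write
\[
F=b_1(\zeta+1)^2+b_2(\zeta^2-1)+b_3(\zeta-1)^2,\qquad b_1+b_2+b_3=a .
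\]
At $\tau=0$ we have $2Q=\Im(b_2b_2^T+b_1b_3^T+b_3b_1^T)$. Take $b_2=0$ and $b_3=2\bar b_1$, which makes $b_1$ regular. In all cases $F$ has no zeros and is regular at the zeros of $\Pi$. In (b) and (c), $Q=0$ and $\partial_vQ$ is onto by \eqref{eq:onto}.

Consider the system consisting of the old period equations on fixed loops, the equation $Q=0$, and
\[
\Re\int_{p_2}^{p_1}\tilde\Phi=0,\qquad\tilde g(p_1)=\tilde g(p_2),
\]
in the unknowns $(\Phi,v,p_1,p_2)$. At $\tau=0$ its linearization is onto. Indeed, $(dP,d\Gamma_3)$ is onto by (S1) and (S3), and $v$ controls $Q$ alone. Moving the points affects only the horizontal gap and the Gauss maps, through the invertible map $(W_1,W_2)\mapsto(W_1-W_2,\kappa_1W_1-\kappa_2W_2)$.

So there are nearby solutions for small $\tau\ne0$. The new polynomial has no zeros, because near $q$ it is $c^{-1}\tau^k\big(F(\zeta)+O(|z|)(1+|\zeta|^k)\big)$. It is regular at the new poles. Finally, $\eta$ lifts at $\tau=0$ to a vector in the kernel of the linearized period equations. These equations form a submersion, so the vector continues to $\tau\neq0$. All remaining requirements in (S1)--(S4) are open conditions.
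\end{proof}

\subsection{Opening necks at the point of contact}

\begin{theorem}\label{th:glue}
If there is a seed of type $\mu$, then for every $N\ge0$ with $\gamma_0+2N\ge1$ there is a complete nonorientable maxface of type $(\gamma_0+2N;\mu)$.
\end{theorem}

\begin{proof}
For $N=0$ we have $\gamma_0=1$. It suffices to move $\Phi_0$ slightly along a curve in $P^{-1}(0)$ tangent to $\eta$; then (S4) gives (W2). Assume $N\ge1$.

\emph{Step} 1: \emph{The Riemann surface.}
Take affine coordinates $z$ centered at $p_1$ and $w$ centered at $I(p_2)$, and fix a small radius $r$. For $\Phi$ near $\Phi_0$, let $a(z)$ and $b(w)$ be the pairs $(s,t)$ of \eqref{eq:st} in these coordinates. By (S2) we can normalize so that, for $\Phi_0$,
\[
a(z)=\big(1+O(z),\ \kappa_1z+O(z^2)\big),\qquad b(w)=\big(\bar\kappa_2w+O(w^2),\ 1+O(w)\big).
\]
Let $\delta>0$ be small and $\Lambda=\log(1/\delta)$. Using a chart of $\mathcal D$, set
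\[
\Phi=\Phi_0+\delta^2\Lambda\,\xi,\qquad z_j=\delta u_j,\qquad w_j=\delta v_j,\qquad\epsilon_j=\delta^2c_j\qquad(1\le j\le N).
\]
Here $\xi\in\eta+E$, where $E$ is a complement of $\ker dP$, and $u,v,c\in\C^N$. The parameters $(\xi,u,v,c)$ range over a small closed ball, whose center is chosen in Step 4. On this ball $c_j\ne0$ and $|u_j-u_l|,|v_j-v_l|>4\varrho$ for $j\ne l$, with a fixed $\varrho>0$. All estimates are uniform on it.

Remove from $C$ the discs $|z-z_j|<|\epsilon_j|$ and $|w-w_j|<|\epsilon_j|$, and identify their boundaries by
\begin{equation}\label{eq:neck}
(z-z_j)(w-w_j)=-\epsilon_j^2 .
\end{equation}
Do the same with their images under $I$. The resulting surface $\overline M$ is connected, since for $\gamma_0=0$ the points $p_1$ and $I(p_2)$ lie on different spheres. The involution $I$ acts freely on it, and the quotient is nonorientable of genus $\gamma_0+2N$.

\emph{Step} 2: \emph{The Weierstrass data.}
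Let $h=(h_j,k_j)_{j\le N}$ be a tuple of bounded holomorphic $\C^2$-valued functions on $|z-z_j|>\varrho\delta$ and $|w-w_j|>\varrho\delta$, respectively, vanishing at infinity. We use the supremum norm. By Schwarz's lemma, $\sum h_j=O(\delta\|h\|)$ for $|z|\ge r/2$.

We modify $f$ as follows. Convert $\sum h_j$ from $(s,t)$-components to $\psi$-components and divide by $\sqrt{\omega/dz}$. Take the negative powers in its Laurent series on $|z|=r$. Their sum extends holomorphically to the sphere minus the discs $|z-z_j|\le\varrho\delta$. Add it to $f$, do likewise with $\sum k_j$, and add the mirror images under $I$. We obtain a form $\tilde\Phi=\tilde f\tilde f^T\omega$ with $I^*\tilde\Phi=\overline{\tilde\Phi}$. Its pairs $(s,t)$ near $p_1$ and $I(p_2)$ are
\[
A=a+\sum h_j+O(\delta\|h\|),\qquad B=b+\sum k_j+O(\delta\|h\|).
\]
The error terms are real-linear in $h$ and holomorphic on the discs of radius $2r$. Outside the discs of radius $r$ and their images, $\tilde f=f+O(\delta\|h\|)$ as sections of $\mathcal O(d)^2$.

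The functions $A_j=A-h_j$ and $B_j=B-k_j$ are holomorphic on the discs of radius $3\varrho\delta$ about $z_j$ and $w_j$. We impose
\begin{equation}\label{eq:fix}
h_j(z)=\frac{\epsilon_j}{z-z_j}B_j\Big(w_j-\frac{\epsilon_j^2}{z-z_j}\Big),\qquad
k_j(w)=\frac{-\epsilon_j}{w-w_j}A_j\Big(z_j-\frac{\epsilon_j^2}{w-w_j}\Big).
\end{equation}
The right sides define an affine map of $h$ whose constant and linear parts have norm $O(\delta)$. So there is a unique solution. It satisfies $\|h\|=O(\delta)$ and is continuous in the parameters.

Formula \eqref{eq:fix} extends $h_j$ and $k_j$ across the circles of radius $|\epsilon_j|$. It shows that $A=\epsilon_jB/(z-z_j)$ under \eqref{eq:neck}. Since $dw=\epsilon_j^2dz/(z-z_j)^2$, the form $\tilde\Phi$ is well defined on $\overline M$. On their discs, $A_j=(1,0)+O(\delta)$ and $B_j=(0,1)+O(\delta)$. Therefore, outside the removed discs,
\begin{equation}\label{eq:AB}
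\begin{aligned}
A&=a+\sum_l\frac{\epsilon_l}{z-z_l}\big((0,1)+O(\delta)\big)+O(\delta^2),\\
B&=b-\sum_l\frac{\epsilon_l}{w-w_l}\big((1,0)+O(\delta)\big)+O(\delta^2).
\end{aligned}
\end{equation}
The first component of $A$ and the second component of $B$ do not vanish. Hence $\tilde\Phi$ has no zeros, and (W1) holds. At a pole, $\Delta(\tilde f(q_i))$ differs from its value for $\Phi_0$ by $\delta^2\Lambda\big(\partial_\xi\Delta(f(q_i))+o(1)\big)$. So (S4) gives (W2) for $\xi$ near $\eta$.

\emph{Step} 3: \emph{The periods.}
The real homology of the punctured quotient is generated by three kinds of loops: those defining $P$, the circles $|z-z_j|=|\epsilon_j|$, and one loop through each neck, closed up along the path defining $\Gamma$. The first kind gives $\delta^2\Lambda\,(dP(\xi)+o(1))$.

For the circles, \eqref{eq:AB} without the $j$-th terms gives
\[
A_j(z_j)=\big(1+o(1),\ \delta\alpha_j+o(\delta)\big),\qquad B_j(w_j)=\big(\delta\beta_j+o(\delta),\ 1+o(1)\big),
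\]
where
\[
\alpha_j=\kappa_1u_j+\sum_{l\ne j}\frac{c_l}{u_j-u_l},\qquad
\beta_j=\bar\kappa_2v_j-\sum_{l\ne j}\frac{c_l}{v_j-v_l}.
\]
By Cauchy's estimate, $A_j$ and $B_j$ differ from these values by $O(\delta^2)$ on the $j$-th circle. Only the products of $A_j$ with $h_j$ contribute to the integral over it. Thus \eqref{eq:fix} yields
\[
\frac1{2\pi i}\oint(s^2,t^2,st)\,dz=\big(2\delta^3(c_j\beta_j+o(1)),\ 2\delta^3(c_j\alpha_j+o(1)),\ \delta^2(c_j+o(1))\big).
\]

For the loop through the $j$-th neck, join $z=r$ to the $j$-th circle by a path of bounded length on which all $\arg(z-z_l)$ are bounded and $\int D\,|dz|=O(\Lambda)$, where $D=\sum_l|z-z_l|^{-1}$. By \eqref{eq:AB}, passing from $\Phi$ to $\tilde\Phi$ changes $s^2$ and $t^2$ by $O(\delta^2D)$. It changes $st$ by
\[
\sum_l\frac{\epsilon_l}{z-z_l}+O(\delta^2+\delta^3D).
\]
At the end of the path, $\log|z-z_j|=-2\Lambda+O(1)$ and $\log|z-z_l|=-\Lambda+O(1)$ for $l\ne j$. So $\Re\int\tilde\Phi$ along the path exceeds $\Re\int_r^0\Phi$ by the vector with components
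\[
W=\delta u_j+o(\delta),\qquad x_3=-2\delta^2\Lambda\,\Re\Big(c_j+\sum_lc_l\Big)+O(\delta^2).
\]
In the coordinate $w$ the same holds with $\bar v_j$ in place of $u_j$ and the opposite sign of $x_3$. Also $\Gamma(\Phi)=\delta^2\Lambda\,(d\Gamma(\xi)+o(1))$.

\emph{Step} 4: \emph{The limit equations.}
Divide each period by its order of magnitude. As $\delta\to0$, the equations (W3) converge uniformly to the square system
\begin{gather*}
dP(\xi)=0,\qquad\Im c_j=0,\qquad4\Re\Big(c_j+\sum_lc_l\Big)=d\Gamma_3(\xi),\\
u_j=\bar v_j,\qquad c_j\alpha_j=\overline{c_j\beta_j}.
\end{gather*}
The first four groups are linear and have the unique solution
\[
\xi=\eta,\qquad c_j=c_*:=\frac{d\Gamma_3(\eta)}{4(N+1)}\ne0,\qquad v=\bar u .
\]
The last group then becomes
\[
(\kappa_1-\kappa_2)u_j+2c_*\sum_{l\ne j}\frac1{u_j-u_l}=0 .
\]
The zeros $y_1,\dots,y_N$ of the $N$-th Hermite polynomial are real and simple. By its differential equation they satisfy Stieltjes' relations $y_j=\sum_{l\ne j}(y_j-y_l)^{-1}$. So $u_j=\lambda y_j$ is a solution, where $\lambda^2=-2c_*/(\kappa_1-\kappa_2)$; here we use \eqref{eq:kappa}. The Jacobian there is $\kappa_1-\kappa_2$ times the matrix of the positive definite form
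\[
\sum_j\dot u_j^2+\sum_{j<l}\frac{(\dot u_j-\dot u_l)^2}{(y_j-y_l)^2}.
\]
Hence the limit system has a nondegenerate zero, which we take as the center of the parameter ball. Its Brouwer degree on a small ball is $\pm1$. So (W3) has a solution for every small $\delta$.
\end{proof}

\section{Spheres and projective planes with a point of contact}

\begin{proposition}\label{pr:seeds}
There are seeds of types $(5)$, $(3,1)$, $(2,2)$, $(4)$, $(1,1,1)$ and $(2,1)$.
\end{proposition}

\subsection{Four surfaces containing a line}

Let $\Phi=i\psi\psi^Tdu$ with $\psi=(x,iy)$, where $x(u)$ and $y(u)$ are real for real $u$. On the real axis, the diagonal entries of $X$ are constant and $dX_{12}=-xy\,du$. So the real axis is mapped into a line. The Gauss map is determined by $T=x/y$. Condition (S2) holds at real points $u_1,u_2$ if
\begin{equation}\label{eq:line}
\int_{u_1}^{u_2}xy\,du=0,\qquad T(u_1)=T(u_2)\ne0,\infty,\qquad \frac{T'}{xy}(u_1)\,\frac{T'}{xy}(u_2)<0 .
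\end{equation}
Indeed, the last inequality says that the two tangent planes turn in opposite directions along the line.

We take for $\eta$ a variation $\dot\psi=(0,v)$, with $v$ real on the real axis. Then $d\Gamma(\eta)=\diag(0,2\int_{u_1}^{u_2}yv\,du)$. The tangent plane is spanned by the line and $\diag(x^2,-y^2)$, so (S3) holds if $\int_{u_1}^{u_2}yv\,du\ne0$. In the four examples, $x$ and $y$ have no common zeros and the leading coefficients of $\psi$ at the poles are regular. Thus (S4) holds.

\medskip
\emph{Type} $(5)$. On the $u$-sphere take $x=5u^2-3$, $y=u^2$, $u_1=-1$, $u_2=1$ and $v=1$. There are no periods, \eqref{eq:line} holds, and $\int yv\,du>0$.

\medskip
\emph{Type} $(3,1)$. Take $x=u+2/u$, $y=3u+7/u$, $u_1=-1$, $u_2=1$ and $v=u$. All the products that occur have real rational primitives. So $P=dP(\eta)=0$, and the pole between $u_1$ and $u_2$ does not affect the discussion above. The primitive $u^3+13u-14/u$ of $xy$ vanishes at $\pm1$. The functions $T$ and $xy$ are even and $T'(1)\ne0$, which gives \eqref{eq:line}. Also $\int yv\,du=16$. Adding constant vectors to $\psi$ shows, by \eqref{eq:onto}, that $dP$ is onto.

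\medskip
\emph{Type} $(2,2)$. On the sphere of $z=e^{iu}$ take
\[
x=2+\sin u+3\cos u,\qquad y=2+\sin u-3\cos u,\qquad v=1-4\sin u,
\]
and $u_1=-\pi/2$, $u_2=\pi/2$. Both $xy$ and $yv$ have integral zero over $[0,2\pi]$, so $P=dP(\eta)=0$. The mean $(2,2i)$ of $\psi$ is regular, so constant variations show that $dP$ is onto. Over $[u_1,u_2]$ we have $\int xy\,du=0$ and $\int yv\,du=-6$. At $u_1$ and $u_2$, $T=1$, $xy>0$, and $T'$ equals $6$ and $-2$.

\medskip
\emph{Type} $(4)$. Let $z=e^u$, so that $I(u)=-\bar u+i\pi$. Put $\sigma=\sinh u$, $b=\sqrt3/2$ and
\[
x=\sigma(\sigma-b),\qquad y=(\sigma+\tfrac12)\cosh u,\qquad v=\sigma+b .
\]
Then $I^*\Phi=\overline\Phi$. On $|z|=1$ the means of $x^2$, $y^2$, $xy$, $xv$ and $yv$ vanish, so $P=dP(\eta)=0$. The variations $(1,0)$, $(0,1)$ and $(0,i\cosh u)$ change the mean of $(\psi_1^2,\psi_1\psi_2,\psi_2^2)$ by $(-1,0,0)$, $(0,-\frac12,0)$ and $(0,0,-\frac12)$. Hence $dP$ is onto.

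We have $xy\,du=dG$, where $G(\sigma)=\int_0^\sigma\sigma(\sigma-b)(\sigma+\frac12)\,d\sigma$, and
\[
G(b)=-\frac{b^3(b+1)}{12}<G(-\tfrac12)=-\frac{1+4b}{192}<0 .
\]
On $(-\frac12,0)$, $G$ increases from $G(-\frac12)$ to $0$, while $T$ goes from $+\infty$ to $0$. On $(b,\infty)$, $G$ increases from $G(b)$ to $\infty$ and $0<T<\infty$. Regarding $T$ on both intervals as a function of $G$, we find $\sigma_1\in(-\frac12,0)$ and $\sigma_2>b$ with the same values of $G$ and $T$. Moreover
\[
\frac{d\log T}{d\sigma}=\frac1{\sigma(1+\sigma^2)}+\frac{b+\frac12}{(\sigma-b)(\sigma+\frac12)}
\]
is negative at $\sigma_1$ and positive at $\sigma_2$. This proves \eqref{eq:line}. Finally, $yv>0$ for $\sigma>-\frac12$.

\subsection{A sphere with three embedded ends}

For $0<a<1$, let $c=\sqrt{(1+a)(3-a)}\in(\sqrt3,2)$, and use \eqref{eq:st} with
\[
(s,t)=\frac{F(z)}{z^2-1},\qquad F=(z^2+a,\ cz).
\]
The ends $\pm1,\infty$ are embedded, and $|g|\ne1$ there. At $\pm1$ the residues of $s^2$ and $t^2$ are both $\pm c^2/4$, and that of $st$ is $c/2$. So $P=0$ for all $a$, and we take $\eta=\partial/\partial a$. The variation $\dot F=(z\pm1)^2v$ leaves the residue at $\mp1$ unchanged, and changes the one at $\pm1$ by the symmetric product of $v$ and $F'(\pm1)=(\pm2,c)$. As $c\ne2$, \eqref{eq:onto} shows that $dP$ is onto.

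On the real axis $x_2=0$ and
\[
x_1=z+\frac{c^2}2\log\Big|\frac{z-1}{z+1}\Big|-\frac{2(1+a)z}{z^2-1},\qquad
x_3=c\Big(\log|z^2-1|-\frac{1+a}{z^2-1}\Big).
\]
The Gauss map has the same value at $z>1$ and at $y=a/z$. For $a\in[0,1]$, the function $x_1(z)-x_1(a/z)$ has positive derivative on $(1,\infty)$ and tends to $\infty$. It is negative at $\sqrt5$, because
\[
x_1(\sqrt5)\le\frac{\sqrt5}2-3\log\frac{1+\sqrt5}2<0\le x_1(a/\sqrt5).
\]
So it has a unique zero $z=z(a)>\sqrt5$, continuous in $a$. Let $H(a)=x_3(z)-x_3(y)$ at this zero. Then $H(0)>\sqrt3(\log4-5/4)>0$. For $a=1$, the function $x_3-x_1=-z+4\log(1+z)+4/(1+z)$ decreases on $(0,\infty)$, so $H(1)<0$.

Fix $a\in(0,1)$ with $H(a)=0$, and take $p_1=z$, $p_2=y$. At both points $s/t=(y+z)/c>1$, and the plane curve $(x_1,x_3)$ has slope
\[
\lambda=\frac{2c(y+z)}{c^2+(y+z)^2}<\frac{c(y+z)}4 .
\]
The function $s/t$ increases at $z$ and decreases at $y$. So the two branches have curvatures of opposite signs, and (S2) holds.

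Put $D=(z^2-1)(1-y^2)=(z-y)^2-(1-a)^2$. Using $\log\theta\le(\theta-\theta^{-1})/2$ for $\theta\ge1$, we get
\begin{align*}
-d\Gamma_3(\eta)&=\frac{c(y+z)(z-y)}D,\\
0<-d\Gamma_1(\eta)&=(1-a)\log\frac{z-y+1-a}{z-y-1+a}+\frac{2(1+a)(z-y)}D\le\frac{4(z-y)}D .
\end{align*}
Thus $d\Gamma(\eta)$ has slope at least $c(y+z)/4>\lambda$, which proves (S3).

\subsection{A projective plane with two ends}

Let $z=e^{i\theta}$, so that $I(\theta)=\bar\theta+\pi$. With $A=2+\sqrt3$, take $\Phi=\psi\psi^Td\theta$, where
\[
\psi=(x,iy),\qquad x=1+\cot\theta,\qquad y=A\sin\theta+\cos\theta-\csc\theta .
\]
The functions $x,y$ have no common zeros. The form $\Phi$ has triple poles at $z=0,\infty$ and double poles at $z=\pm1$, and it satisfies (W1) with type $(2,1)$. Since $A^2+1=4A$,
\begin{gather*}
x^2=\csc^2\theta+2\cot\theta,\qquad
y^2=\csc^2\theta-2\cot\theta+A\sin2\theta+\tfrac{1-A^2}2\cos2\theta,\\
xy\,d\theta=d\big(\csc\theta+(A+1)\sin\theta-(A-1)\cos\theta\big).
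\end{gather*}
So $P=0$. The map $\theta\mapsto\bar\theta$ preserves $X_{11}$ and $X_{22}$ and reverses $X_{12}$.

Consider the variations $\dot\psi_j=\alpha_j+i\beta_j\sin\theta+i\gamma_j\cos\theta$ with real coefficients. They change the entries $(11,12,22)$ of $\Im\Res_{\theta=0}\Phi$ by $(2\gamma_1,\gamma_2-\alpha_1,-2\alpha_2)$. They change the real part of the mean of $\psi\psi^T$ on a small circle about $z=0$ by
\[
\big(2\alpha_1,\ \alpha_2-\tfrac12(\sqrt3\beta_1+\gamma_1),\ -\sqrt3\beta_2-\gamma_2\big).
\]
Hence $dP$ is onto.

To find the point of contact, write $\theta=\phi+iv$ with $|\phi|<\pi/2$ and $v>0$. Put $\tau=\tan\phi$, $\kappa=\cos\phi\sinh v>0$ and $D=|\sin\theta|^{-2}=(\sin^2\phi+\sinh^2v)^{-1}$. Then
\begin{equation}\label{eq:im}
\begin{gathered}
\Im\sin\theta=\kappa,\qquad\Im\cos\theta=-\kappa\tau,\qquad\Im\csc\theta=-\kappa D,\\
\Im(\csc\theta\cot\theta)=\kappa E,\qquad E:=-\tau D\Big(1+\frac{2D}{1+\tau^2}\Big).
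\end{gathered}
\end{equation}
So $X_{12}=0$ on the curve $D=(1+\sqrt3)(\sqrt3+\tau)$. With $S=\sin\theta+\cos\theta$ we have
\[
\frac{2y}x=\frac{A-3}S+S-A(\cos\theta-\sin\theta),\qquad|S|^2=\frac2D+\cos2\phi+\sin2\phi .
\]
On the curve this gives
\[
\Im\frac{2y}x=\frac{\kappa D}{|S|^2}\big(\cos2\phi+\sin2\phi+2-\sqrt3\big).
\]
The last factor has a simple zero at
\[
\tau=\tfrac12\Big(1+\sqrt3-\sqrt{4+6\sqrt3}\Big)=-0.5308\ldots
\]
There $D=3.281\ldots$, and $1/D>0.30>0.22>\sin^2\phi$. So this zero defines a point $\theta$ of the curve with $v>0$. Take $p_1=\theta$ and $p_2=\bar\theta$. They have the same image and the same real value of $y/x$. This value is finite and nonzero, since $x$ and $y$ have only real zeros; hence $|g(p_1)|\ne1$. The two sheets meet along the image of the curve, and along it the difference of their Gauss maps has a simple zero. This proves (S2).

Let $\eta$ be the derivative at $\epsilon=0$ of the curve in $\mathcal D$ given by
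\[
\psi_\epsilon=\frac{\sin\theta}{\sin\theta+i\epsilon}\Big(\psi+\epsilon\big(\tfrac i2(\cos\theta-\sqrt3\sin\theta),\ \tfrac32-2A\big)\Big),\qquad\epsilon\in\R .
\]
Expanding, we find $\dot\Phi_{11}=2i\,dF_1$, $\dot\Phi_{22}=2i\,dF_2$ and $\dot\Phi_{12}=dF_3$, where
\begin{align*}
F_1&=\tfrac12\csc\theta\cot\theta+2\csc\theta+\tfrac{1-\sqrt3}2\sin\theta+\tfrac{1+\sqrt3}2\cos\theta,\\
F_2&=-\tfrac12\csc\theta\cot\theta+2\csc\theta+\tfrac32\sin\theta+\tfrac52A\cos\theta,\\
F_3&=\csc^2\theta+4\log\sin\theta+\tfrac14\cos2\theta-\tfrac A4\sin2\theta .
\end{align*}
Hence $dP(\eta)=0$ and $d\Gamma(\eta)=-4\diag(\Im F_1,\Im F_2)$, evaluated at $p_1$. There $E=10.66\ldots$, and \eqref{eq:im} gives
\begin{align*}
\Im F_1/\kappa&=\tfrac12E-2D+\tfrac{1-\sqrt3}2-\tfrac{1+\sqrt3}2\tau=-0.87\ldots,\\
\Im F_2/\kappa&=-\tfrac12E-2D+\tfrac32-\tfrac52A\tau=-5.44\ldots
\end{align*}
So $d\Gamma(\eta)$ is a definite matrix, that is, a timelike vector. This proves (S3).

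At the embedded end, the leading coefficient $(1,-i)$ of $\psi$ is regular. At $z=0$, the coefficient of $z^{-1}$ in $\psi_\epsilon$ is $\frac i4\big(\epsilon(1-i\sqrt3),\,2(1+iA)\big)$, on which $\Delta=-\epsilon(A+\sqrt3)/8$. Thus (S4) holds, and Proposition \ref{pr:seeds} is proved.

\subsection{Proof of Theorems A and B}

The conditions of Theorem A are necessary by Proposition \ref{pr:nec}. Suppose that they hold. If $\sum(\mu_i+1)=4$, then $\gamma$ is even and $\mu$ is $(1,1)$ or $(3)$. These cases are Theorems \ref{th:two} and \ref{th:three}.

Let $\sum(\mu_i+1)\ge5$, and let $e$ be the number of even entries of $\mu$. Choose a seed from Proposition \ref{pr:seeds} as follows:
\[
\begin{array}{c|ccc}
 & n=1 & n=2 & n\ge3\\ \hline
e=0 & (5) & (3,1) & (1,1,1)\\
e\ge2\text{ even} & & (2,2) & (2,2)\\
e\text{ odd} & (4) & (2,1) & (2,1)
\end{array}
\]
Operations (b) and (c) of Lemma \ref{lm:ends} produce a seed with $e$ even and $n-e$ odd entries. Operation (a) then raises the entries to those of $\mu$. Since $\gamma\equiv\gamma_0\pmod2$, Theorem \ref{th:glue} gives a maxface of type $(\gamma;\mu)$. This proves Theorem A.

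Part (i) of Theorem B is the case $\mu_1=\dots=\mu_n=1$. Part (ii) follows from (i) and Theorem \ref{th:two}. \qed

\begin{thebibliography}{99}

\bibitem{BBFK} R. Bardhan, I. Biswas, S. Fujimori and P. Kumar, On the existence of two-ended minimal surfaces with least total curvature, preprint, arXiv:2612.46253.

\bibitem{Ca} E. Calabi, Examples of Bernstein problems for some nonlinear equations, Proc. Sympos. Pure Math. 15 (1970), 223--230.

\bibitem{CDKM} H. Chen, A. Dhochak, P. Kumar and S. R. R. Mohanty, Singularities on maxfaces constructed by node-opening, arXiv:2402.11965.

\bibitem{FK} S. Fujimori and S. Kaneda, Higher genus nonorientable maximal surfaces in the Lorentz-Minkowski 3-space, Tohoku Math. J. (2) 75 (2023), 1--14.

\bibitem{FL} S. Fujimori and F. J. L\'opez, Nonorientable maximal surfaces in the Lorentz-Minkowski 3-space, Tohoku Math. J. (2) 62 (2010), 311--328; arXiv:0905.2113.

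\bibitem{Ka} S. Kaneda, Some new examples of nonorientable maximal surfaces in the Lorentz-Minkowski 3-space, Hiroshima Math. J. 53 (2023), 311--334.

\bibitem{KY} Y. W. Kim and S.-D. Yang, A family of maximal surfaces in Lorentz-Minkowski three-space, Proc. Amer. Math. Soc. 134 (2006), 3379--3390.

\bibitem{KS} R. Kusner and N. Schmitt, The spinor representation of surfaces in space, arXiv:dg-ga/9610005.

\bibitem{LM} F. J. L\'opez and F. Mart\'in, Complete nonorientable minimal surfaces and symmetries, Duke Math. J. 79 (1995), 667--686.

\bibitem{Sa} K. Sato, Construction of higher genus minimal surfaces with one end and finite total curvature, Tohoku Math. J. (2) 48 (1996), 229--246.

\bibitem{Sc} R. Schoen, Uniqueness, symmetry, and embeddedness of minimal surfaces, J. Differential Geom. 18 (1983), 791--809.

\bibitem{Tr} M. Traizet, An embedded minimal surface with no symmetries, J. Differential Geom. 60 (2002), 103--153.

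\bibitem{TW} M. Traizet and M. Weber, Hermite polynomials and helicoidal minimal surfaces, Invent. Math. 161 (2005), 113--149.

\bibitem{UY} M. Umehara and K. Yamada, Maximal surfaces with singularities in Minkowski space, Hokkaido Math. J. 35 (2006), 13--40.

\bibitem{WW} M. Weber and M. Wolf, Minimal surfaces of least total curvature and moduli spaces of plane polygonal arcs, Geom. Funct. Anal. 8 (1998), 1129--1170.

\end{thebibliography}

\end{document}
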